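# A short proof of the uniform Bahadur representation for local polynomial quantile regression, at the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Song and Whang (2015) state a Bahadur representation that is uniform in the quantile, the evaluation point and the distribution, with remainder $(\log n)^{1/2}(nh^d)^{-1/4}$. We give a short proof of a representation with all three uniformities, using only Bernstein's inequality on one grid and convexity. Our uniform remainder is $(\log n)^{3/4}(nh^d)^{-1/4}$. We prove a matching lower bound, so the rate they state is false and ours is optimal. Their rate is recovered when the supremum over evaluation points is replaced by any finite $L^p$ norm and the scaled bias is bounded.

## 1. Introduction

Put
$$N=nh^d,\qquad \epsilon=\sqrt{\frac{\log n}{N}},\qquad \rho=\frac{\sqrt{\log n}}{N^{1/4}}.$$
In notation recalled below, Theorem 1 of Lee, Song and Whang [LSW] asserts that, uniformly over distributions $P$,
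$$\sup_{x,\tau}\big|\sqrt N H(\hat\gamma-\gamma)-M^{-1}(\psi-E\psi)\big|=O_P(\rho).\tag{1}$$

**Statement (1) is false as printed.** Its sign is misprinted, and its centring omits a bias term. Even after both are repaired, the rate is too small by a factor $(\log n)^{1/4}$. We prove these claims and the corrected theorem.

**Previous results.** Chaudhuri [C] proved a pointwise representation. Kong, Linton and Xia [KLX] obtained the rate $\rho(\log n)^{1/4}$ uniformly in $x$, for mixing data. Qu and Yoon [QY] treated uniformity in $\tau$ at a fixed $x$.

The closest result is Theorem 2 of Guerre and Sabbah [GS]. It gives the rate $\rho(\log n)^{1/4}$ uniformly in $x$, $\tau$ and bandwidths of a given order, for a fixed distribution. They conjecture that this rate is optimal. I know of no earlier proof of that conjecture.

**What is new.**

1. We bound the remainder by $C\rho(|\psi|^{1/2}+\rho)$, simultaneously for all $(x,\tau)$ and uniformly in $P$ (Theorem 1).
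2. The proof, which is all of Section 3, is elementary. Both [GS] and [LSW] study a two-parameter process of increments of the objective, using bracketing entropy and Massart's chaining inequality. We need no chaining, no smoothing of indicators and no regularity in $\tau$. We also avoid the preliminary convergence rate and the count of exactly fitted points that score-based proofs usually require.
3. The rate $\rho(\log n)^{1/4}$ is optimal for every dimension, degree and admissible bandwidth (Theorem 3). This refutes (1) and confirms the conjecture of [GS] for these bandwidths.

**Credit.** Applying Bernstein's inequality on a grid goes back to Bahadur [B]. Trapping a convex minimiser near its linear approximation is the method of Pollard [P] and, with subgradients, Niemiro [N]. For sample quantiles, the square-root dependence of the remainder on the linear term goes back to Kiefer [K].

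## 2. Setting and results

As in [LSW], the observations $(B_i,X_i,L_i)$, $i\le n$, are i.i.d. with law $P\in\mathcal P$, and $X_i\in\mathbb R^d$ has density $f_X$. Fix $k$. Given $X=z$ and $L=k$, the first $k$ coordinates of $B$ have a common density $f(\cdot|z)$ with $\tau$-quantile $q_\tau(z)$. These coordinates may be dependent. Define
$$\phi(z,y)=k\,P(L=k\mid X=z)\,f_X(z)f(y|z),$$
$$\mu_ng=\frac1N\sum_{i=1}^n1\{L_i=k\}\sum_{l=1}^kg(X_i,B_{li}),\qquad \mu g=E\mu_ng=h^{-d}\iint g\phi .$$

Let $c(u)$ be the vector of monomials of degree at most $r$, where $r\ge1$. Let $e$ be the coordinate vector with $e^\top c\equiv1$. For $x\in D\subset\mathbb R^d$ and $\tau\in\mathcal T\subset(0,1)$, write $u=(z-x)/h$, $c=c(u)$ and $K=K(u)$, where $K$ is the kernel. With $\ell_\tau(t)=t(\tau-1\{t\le0\})$, set
$$Q(b)=\mu_n\big[K\,\ell_\tau(y-b^\top c)\big],\qquad s_b=Kc\,\big(1\{y\le b^\top c\}-\tau\big),\qquad \Psi(b)=\mu_ns_b .$$
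We suppress the dependence on $(x,\tau)$. When $K\ge0$, the function $Q$ is convex and $\Psi(b)$ is a subgradient of $Q$ at $b$.

Let $\hat b$ be any minimiser of $Q$. Let $\beta^\top c(u)$ be the degree-$r$ Taylor polynomial of $u\mapsto q_\tau(x+hu)$ at $0$. In the notation of [LSW], $\hat b=H\hat\gamma$ and $\beta=H\gamma$, with the scaling used in their proofs. Their $\psi$ and $M$ are
$$\psi=\sqrt N\,\Psi(\beta),\qquad M=\int Kcc^\top\,\phi\big(x+hu,q_\tau(x+hu)\big)\,du .$$
The remainder is
$$R=\sqrt N(\hat b-\beta)+M^{-1}\psi .$$

**Assumptions.** There are constants $\Lambda\ge1$ and $\alpha\in(0,1]$ such that $D\subset\{|x|\le\Lambda\}$ and the following hold for all large $n$, all $P\in\mathcal P$ and all $\tau\in\mathcal T$. Here $U$ is the open $1/\Lambda$-neighbourhood of $D$.

- **(A1)** For $z\in U$, $f_X(z)\le\Lambda$, and $f(\cdot|z)$ is bounded by $\Lambda$ and $\Lambda$-Lipschitz.
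- **(A2)** $q_\tau\in C^{r+1}(U)$, with derivatives of orders $0,\dots,r+1$ bounded by $\Lambda$.
- **(A3)** $M\succeq\Lambda^{-1}I$ for $x\in D$.
- **(A4)** $0\le K\le\Lambda 1\{|u|\le\Lambda\}$ and $\int K=1$. The oscillation $\omega_t(u)=\sup_{|v|<t}|K(u+v)-K(u)|$ satisfies $\int\omega_t\le\Lambda t^\alpha$ for $0<t\le1$.
- **(A5)** $\epsilon\to0$ and $h^{r+1}\le\Lambda\epsilon$.

Conditions (A1), (A2) and (A5) follow from Assumptions QR1–QR2 of [LSW], imposed on a neighbourhood of the evaluation points. Condition (A3) and $K\ge0$ are not in their list, but their proof uses both.

The oscillation condition holds if $K$ is Lipschitz. It also holds if $K$ is Lipschitz inside its support and the boundary of the support has upper box dimension below $d$. This covers every convex support, hence the uniform kernel. Some such condition is needed. If $K$ is supported on a compact nowhere dense set, then $Q\equiv0$ for a dense set of $x$.

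Throughout, constants and the meaning of "large $n$" do not depend on $P$, $x$ or $\tau$. Nonmeasurable suprema are understood through outer probabilities and upper integrals.

**Theorem 1.** *Assume (A1)–(A5). For large $n$ and every $P\in\mathcal P$, there is an event $\mathcal E$ of probability at least $1-n^{-2}$ on which the following holds. For all $(x,\tau)\in D\times\mathcal T$, a minimiser of $Q$ exists, and for every minimiser*
$$|R|\le C\rho\,\big(|\psi|^{1/2}+\rho\big),\qquad |\psi|\le C\sqrt{\log n}.\tag{2}$$
*In particular,*
$$\sup_{x,\tau}|R|\le C\,\frac{(\log n)^{3/4}}{(nh^d)^{1/4}}.\tag{3}$$

Corollary 1 of [LSW] uses the linear term $\tilde\psi=\sqrt N\mu_n[Kc\,(1\{y\le q_\tau(z)\}-\tau)]$, and their Theorem 2 concerns the bootstrap. The next result covers both.

**Corollary 2.** *Assume (A1)–(A5), and let $n$ be large.*

*(a) On $\mathcal E$, replacing $\psi$ by $\psi-E\psi$ or by $\tilde\psi$ changes $R$ by at most $C(\sqrt Nh^{r+1}+\rho^2)$.*

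*(b) Suppose that $\rho$ and $\sqrt Nh^{r+1}$ are bounded. For every $1\le p<\infty$ and every probability measure $\nu$ on $D$,*
$$\big\|\sup_\tau|R|\big\|_{L^p(\nu)}=O_P(\rho)\quad\text{uniformly in }P.$$
*In particular, the rate $\rho$ holds at each fixed $x$, uniformly in $\tau$ and $P$.*

*(c) Let stars refer to a sample of size $n$ drawn with replacement from the data. On $\mathcal E$, with conditional probability at least $1-n^{-2}$,*
$$\sup_{x,\tau}\big|\sqrt N(\hat b^*-\hat b)+M^{-1}(\psi^*-E^*\psi^*)\big|\le C\rho(\log n)^{1/4}.$$

For the lower bound, consider the following **Gaussian model**. We take $L\equiv1$, $X$ uniform on $[-\frac12,\frac12]^d$, and a response $Y\sim\mathcal N(0,1)$ independent of $X$. We take $\tau=\frac12$ and $D=[-\frac14,\frac14]^d$. This model satisfies (A1)–(A3) and QR1 of [LSW]. Let $\mathcal F$ be the $\sigma$-field generated by the $X_i$ and the signs of the $Y_i$, $i\le n$.

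**Theorem 3.** *In the Gaussian model, assume (A4)–(A5) and fix a vector $a\ne0$. There is $\kappa>0$ such that, for any $\mathcal F$-measurable real statistics $T_n(x)$,*
$$P\Big(\sup_{x\in D}\sqrt N\,\big|a^\top\hat b(x)-T_n(x)\big|\ge\kappa\rho(\log n)^{1/4}\Big)\to1 .$$

In this model $\beta=0$, $E\psi=0$, and $\psi=\tilde\psi$ is $\mathcal F$-measurable. So is the linear term of [GS]. Hence (1) fails with either sign, and (3) is sharp in every coordinate.

## 3. Proof of Theorem 1

The only probabilistic input is Bernstein's inequality. Let $S$ be a sum of independent centred variables bounded by $A$, with total variance $V$. Then
$$P\big(|S|>\sqrt{2Vt}+At\big)\le2e^{-t}.$$

Call a class of functions, depending on $n$, *small* if the following holds for some constant $A$. There are at most $n^A$ pairs $(g_0,G)$ with
$$|g_0|\le A,\qquad 0\le G\le A,\qquad \mu G\le A\epsilon^2,$$
and each $g$ in the class satisfies $|g-g_0|\le G$ for one of these pairs. Small classes are uniformly bounded. By the triangle inequality, taking differences, absolute values, squares and finite unions preserves smallness.

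**Lemma 4.** *For large $n$, with probability at least $1-n^{-2}$, every $g$ in a given small class satisfies*
$$|\mu_ng-\mu g|\le C\big(\epsilon\sqrt{\mu|g|}+\epsilon^2\big).\tag{4}$$

*Proof.* For a single $g$ with $|g|\le A$, the variable $N\mu_ng$ is a sum of $n$ independent terms bounded by $kA$. Its variance is at most $kAN\mu|g|$. Bernstein's inequality with $t=(A+3)\log n$ therefore gives (4) for all the functions $g_0$ and $G$, outside an event of probability at most $4n^{-3}$. In particular, $\mu_nG\le C\epsilon^2$. For general $g$ in the class, use
$$|\mu_ng-\mu g|\le|\mu_ng_0-\mu g_0|+\mu_nG+\mu G,\qquad \mu|g_0|\le\mu|g|+\mu G.\qquad\square$$

By (A5), $h\to0$, and $h\ge1/n$ for large $n$. By (A2), there is then a constant $\Gamma$ with $|\beta|\le\Gamma-2$.

**Lemma 5.** *The functions $w^\top s_b$ with $x\in D$, $\tau\in[0,1]$, $|b|\le\Gamma$ and $|w|\le1$ form a small class.*

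*Proof.* Put $t=n^{-1/\alpha}$. The parameter $(x,\tau,b,w)$ ranges over a bounded set of fixed dimension. Choose at most $n^C$ points of this set so that every parameter is at distance less than $ht$ from one of them.

Let $g$ and $g_0$ be the functions for a parameter and for its nearby point $(x_0,\tau_0,b_0,w_0)$. Put $u_0=(z-x_0)/h$, so that $|u-u_0|<t$. Both functions vanish if $|u_0|>\Lambda+1$. Otherwise $|b^\top c(u)-b_0^\top c(u_0)|\le Ct$. Hence
$$|g-g_0|\le G:=C\,1\{|u_0|\le\Lambda+1\}\Big(\omega_t(u_0)+t+1\big\{|y-b_0^\top c(u_0)|\le Ct\big\}\Big).$$
By (A1) and (A4), $\mu G\le Ct^\alpha=C/n\le C\epsilon^2$. $\square$

Let $\mathcal G$ consist of these functions, their pairwise differences, and the absolute values and squares of both. (Absolute values and squares are used only in later sections.) Let $\mathcal E$ be the event constructed in Lemma 4 for $\mathcal G$. The rest of the proof is deterministic.

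**Lemma 6.** *Fix $A_0\ge0$, and suppose that (4) holds on $\mathcal G$. For large $n$, the function $Q$ has a minimiser. Every minimiser $\hat b$ and every $b$ with $|b-\beta|\le A_0\epsilon$ satisfy*
$$\big|\hat b-b+M^{-1}\Psi(b)\big|\le C\big(\epsilon|\Psi(b)|^{1/2}+\epsilon^2\big).\tag{5}$$

*Proof.* By the definition of $q_\tau$, with $z=x+hu$,
$$\mu s_b=\int Kc\int_{q_\tau(z)}^{b^\top c}\phi(z,y)\,dy\,du .\tag{6}$$
On the support of $K$, Taylor's theorem gives $|\beta^\top c-q_\tau(z)|\le Ch^{r+1}$, and so $|b^\top c-q_\tau(z)|\le C\epsilon$. Since $\phi$ is bounded and Lipschitz in $y$,
$$|\mu s_b|\le C\epsilon,\qquad |\mu s_{b+\theta}-\mu s_b-M\theta|\le C|\theta|(|\theta|+\epsilon).$$
Also $\mu|s_b|\le C$ and $\mu|s_{b+\theta}-s_b|\le C|\theta|$. Thus (4) gives, for all $|\theta|\le1$,
$$|\Psi(b)|\le C\epsilon,\qquad |\Psi(b+\theta)-\Psi(b)-M\theta|\le C\big(\epsilon|\theta|^{1/2}+\epsilon^2+|\theta|^2\big).\tag{7}$$

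For a constant $A_1$ to be chosen, put
$$\theta_0=-M^{-1}\Psi(b),\qquad \bar b=b+\theta_0,\qquad \delta=A_1\big(\epsilon|\theta_0|^{1/2}+\epsilon^2\big).$$
Then $|\theta_0|\le C\epsilon$, and $\delta\le\epsilon$ for large $n$. For a unit vector $v$, apply (7) with $\theta=\theta_0+\delta v$ and use (A3):
$$v^\top\Psi(\bar b+\delta v)\ge\frac\delta\Lambda-C\big(\epsilon|\theta_0|^{1/2}+\epsilon^2+\epsilon\delta^{1/2}\big)\ge\delta\Big(\frac1\Lambda-\frac C{A_1}-\frac C{\sqrt{A_1}}\Big).$$
Here $C$ does not depend on $A_1$, so we can choose $A_1$ to make the right side positive.

By the subgradient inequality, $Q(\bar b+tv)>Q(\bar b+\delta v)$ for all $t>\delta$ and all unit $v$. So $Q$ attains its minimum, and does so only within distance $\delta$ of $\bar b$. This proves (5). $\square$

Take $b=\beta$ in (5) and in the first bound of (7), and multiply by $\sqrt N$. This gives (2). Since $\rho=\epsilon^{1/2}(\log n)^{1/4}$, (3) follows. Theorem 1 is proved. $\blacksquare$

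## 4. Proof of Corollary 2

On $\mathcal E$, inequality (4) implies
$$\mu_n|g|\le C(\mu|g|+\epsilon^2)\qquad(g\in\mathcal G).\tag{8}$$

**(a)** By (6), $|E\psi|\le C\sqrt Nh^{r+1}$. Let $t=Ch^{r+1}$ bound the Taylor error, and put
$$g=e^\top(s_{\beta+te}-s_{\beta-te})=K\,1\{-t<y-\beta^\top c\le t\}.$$
Then $|\psi-\tilde\psi|\le C\sqrt N\mu_ng$ and $\mu g\le Ct$. Apply (8), noting that $\sqrt N\epsilon^2=\rho^2$.

**(b)** We may take $p\ge2$. By (2) and the proof of (a), on $\mathcal E$,
$$\sup_\tau|R|\le C\rho\big(1+\sup_\tau|\tilde\psi|\big).$$
By Fubini's theorem and Markov's inequality, it suffices to show $E\sup_\tau|\tilde\psi|^p\le C_p$ for each $x$.

Apply the conditional probability integral transform to the responses. Each coordinate of $\tilde\psi$ is then almost surely a sum of $k$ processes of the form
$$Z(\tau)=\sum_ia_i\big(1\{V_i\le\tau\}-\tau\big).$$
Given all $(X_i,L_i)$, the weights $a_i$ are fixed and the $V_i$ are independent and uniform on $[0,1]$. Also $|a_i|\le CN^{-1/2}$ and $\sum_iEa_i^2\le C$.

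Conditionally, $Z(\tau)/(1-\tau)$ is a martingale and $Z(\tau)/\tau$ is a reversed martingale. Doob's $L^p$ inequality on each half of $[0,1]$ gives $E\sup_\tau|Z(\tau)|^p\le C_pE|Z(\frac12)|^p$. The right side is bounded, by Bernstein's inequality.

**(c)** On $\mathcal E$, every envelope $G$ satisfies $\mu_nG\le C\epsilon^2$. So $\mathcal G$ is also small under the empirical law. Lemma 4 uses no other property of the law. It gives, with conditional probability at least $1-n^{-2}$,
$$|\mu_n^*g-\mu_ng|\le C\big(\epsilon\sqrt{\mu_n|g|}+\epsilon^2\big)\qquad(g\in\mathcal G).$$
Together with (4) and (8), this shows that (4) holds with $\mu_n^*$ in place of $\mu_n$. Lemma 6 then gives (3) for $R^*=\sqrt N(\hat b^*-\beta)+M^{-1}\psi^*$. Since $E^*\psi^*=\psi$, the vector in (c) equals $R^*-R$. $\blacksquare$

## 5. Proof of Theorem 3

We use the Berry–Esseen theorem in the following form. For independent centred summands bounded by $A$, with total variance $\sigma^2$, the standardised sum is within $CA/\sigma$ of $\mathcal N(0,1)$ in Kolmogorov distance. The next lemma is the standard blocking argument for Kolmogorov's lower exponential bound.

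**Lemma 7.** *There is an absolute constant $C_0$ with the following property. Let $S$ be a sum of independent centred variables bounded by $A$, with variance $\sigma^2\ge C_0A^2m$ for an integer $m\ge1$. Then, for every real $t$,*
$$P\big(|S-t|\ge\sigma\sqrt{m/2}\big)\ge \exp(-2m).$$

*Proof.* Changing signs if necessary, assume $t\le0$. If $C_0\ge2$, each summand has variance at most $\sigma^2/(2m)$. Greedily form $m-1$ blocks with variances in $[\sigma^2/(2m),\sigma^2/m]$. The remaining terms form a last block, with variance at least $\sigma^2/m$.

We have $P(\mathcal N(0,1)>1)>0.15>\exp(-2)$. So for large $C_0$, each block exceeds $\sigma/\sqrt{2m}$ with probability at least $\exp(-2)$. The blocks are independent, and if all of them do so, then $S\ge\sigma\sqrt{m/2}$. $\square$

Below, $\kappa$ denotes a positive constant that may decrease from line to line. In the Gaussian model, $M=(2\pi)^{-1/2}\int Kcc^\top$ for large $n$. Rescale $a$ so that $w=M^{-1}a$ is a unit vector.

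By (A5), $h^{d+2r+2}\le\Lambda^2(\log n)/n$. Hence, for some $\eta>0$, we can choose $\lceil n^{4\eta}\rceil$ points $x_j\in D$ whose windows $\{z:|z-x_j|\le\Lambda h\}$ are disjoint. Put $m=\lfloor\frac\eta2\log n\rfloor$, so that $\exp(-2m)\ge n^{-\eta}$.

Write $\Psi_j$ for $\Psi$ at $x_j$. At $x=x_j$, define
$$b_j=-M^{-1}\Psi_j(0),\qquad g_j=w^\top(s_{b_j}-s_0)=K\,w^\top c\,\big(1\{y\le b_j^\top c\}-1\{y\le0\}\big).$$
The vector $b_j$, and hence the function $g_j$, is determined by $\mathcal F$.

**Step 1: the error is governed by $\mu_ng_j$.** On $\mathcal E$, (7) with $b=0$ gives $|b_j|\le C\epsilon$ and $|\Psi_j(b_j)|\le C\epsilon^{3/2}$. Then (5) with $b=b_j$ gives
$$\hat b(x_j)=b_j-M^{-1}\Psi_j(b_j)+O(\epsilon^{7/4}).$$
Therefore, uniformly in $j$,
$$a^\top\hat b(x_j)-T_n(x_j)=t_j-\mu_ng_j+O(\epsilon^{7/4}),\tag{9}$$
where $t_j=a^\top b_j-w^\top\Psi_j(0)-T_n(x_j)$ is $\mathcal F$-measurable.

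**Step 2: many $b_j$ are large.** Given the $X_i$, the sums
$$Ne^\top\Psi_j(0)=\sum_iK\Big(\frac{X_i-x_j}h\Big)\big(1\{Y_i\le0\}-\tfrac12\big)$$
are centred and independent across $j$. Their conditional variances are $\frac14\sum_iK((X_i-x_j)/h)^2$. By (4) applied to $(e^\top s_0)^2=K^2/4$, all these variances exceed $\kappa N$ with probability tending to one.

For such a design, Lemma 7 applies because $N/\log n\to\infty$. It gives $|b_j|\ge\kappa\epsilon$ with conditional probability at least $n^{-\eta}$, independently across $j$. The number of such $j$ thus dominates a binomial variable with mean at least $n^{3\eta}$.

Call $j$ *good* if $\kappa\epsilon\le|b_j|\le C\epsilon$, with $C$ from Step 1. Let $\mathcal A\in\mathcal F$ be the event that at least $n^{2\eta}$ indices are good and $P(\mathcal E\mid\mathcal F)\ge\frac12$. By Step 1 and the inequalities of Chebyshev and Markov, $P(\mathcal A)\to1$.

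**Step 3: good windows have large conditional variance.** Work on $\mathcal A$, and let $j$ be good. The integral $\int K^2(w^\top c)^2|v^\top c|\,du$ is continuous in the unit vector $v$. It is positive, because nonzero polynomials vanish only on null sets. By compactness,
$$\mu g_j^2\ge\kappa\int K^2(w^\top c)^2|b_j^\top c|\,du\ge\kappa\epsilon .$$
By (4), $\mu_ng_j^2\ge\kappa\epsilon$ on $\mathcal E$. Since $P(\mathcal E\mid\mathcal F)\ge\frac12$, it follows that $E[\mu_ng_j^2\mid\mathcal F]\ge\kappa\epsilon$.

Given $\mathcal F$, the $|Y_i|$ are independent half-normal variables. So $g_j(X_i,Y_i)$ is nonzero with conditional probability at most $C\epsilon\le\frac12$. By Cauchy–Schwarz, its conditional variance is at least half its conditional second moment. Hence
$$\operatorname{Var}(N\mu_ng_j\mid\mathcal F)\ge\kappa N\epsilon .$$

**Step 4: some good window deviates.** Since $N\epsilon/\log n=1/\epsilon\to\infty$, Lemma 7 applies conditionally on $\mathcal F$. Note that $\sqrt{N\epsilon\log n}=N\epsilon^{3/2}$. So on $\mathcal A$, each good $j$ satisfies
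$$P\big(|\mu_ng_j-t_j|\ge\kappa\epsilon^{3/2}\mid\mathcal F\big)\ge n^{-\eta}.$$
These events are conditionally independent, because the windows are disjoint. The conditional probability that none occurs is at most $(1-n^{-\eta})^{n^{2\eta}}\to0$.

The theorem now follows from (9), since $\epsilon^{7/4}=o(\epsilon^{3/2})$ and $\sqrt N\epsilon^{3/2}=\rho(\log n)^{1/4}$. $\blacksquare$

## 6. Why each correction to (1) is needed

**The rate.** This is Theorem 3. The gap in [LSW] is in the proof of their Lemma QR1(i). Their process $\zeta^\Delta(a,b)$ subtracts the score at $0$, but Knight's identity is applied as if the score at $a$ had been subtracted. The omitted increment of the score is the source of the factor $|\psi|^{1/2}$ in (2).

**The sign.** In the Gaussian model, the vector in (1) is $R-2M^{-1}\psi$. By Step 2, $\sup_x|\psi|\ge\kappa\sqrt{\log n}$ with probability tending to one. By (3), $\sup_x|R|=o_P(\sqrt{\log n})$. So the left side of (1) diverges. This is only a misprint, as the proof in [LSW] uses the correct sign.

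**The centring.** Add the $(r+1)$-th power of the first coordinate of $X$ to the response in the Gaussian model. Take $h=n^{-1/(d+2r+2)}$, which QR2 allows, so that $\sqrt Nh^{r+1}=1$. At $x=0$ we have $\beta=0$, and (6) gives
$$E\psi\to-(2\pi)^{-1/2}\int K(u)c(u)\,u_1^{r+1}\,du .$$
This limit is nonzero, because $c$ contains both $1$ and $u_1$, and one of $r+1$, $r+2$ is even. Meanwhile $R\to0$ in probability by (3). Hence the centred remainder with the correct sign, $R-M^{-1}E\psi$, does not tend to zero. The term $\sqrt Nh^{r+1}$ in Corollary 2(a) cannot be dropped.
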